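\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propose}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{rmk}{Remark}

\renewcommand{\P}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\AH}{{\mathcal H}}
\newcommand{\bK}{{\bar K}}
\newcommand{\bT}{{\bar T}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Conn}{Conn}

\title{Nori's conjecture in codimension two,\\ up to one parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
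\maketitle

\section{Introduction}

In this paper we study Nori's Lefschetz conjecture for Chow groups. Let $X$ be a smooth complex projective variety of dimension $n+1\geq 3$ and let $L$ be an ample line bundle on $X$. Let $K$ be the function field of the linear system $|L^d|$ and let $Y_K$ be its generic member. The conjecture (\cite{Nori}, Conjecture 7.2.5) asserts that for large $d$ the restriction
\[
CH^i(X_\bK)_\Q\longrightarrow CH^i(Y_\bK)_\Q
\]
is bijective for $i<n$ and injective for $i=n$. The first open case is injectivity for codimension two cycles on a threefold. Joshi \cite{Joshi} proved this for cycles defined over $\C$, that is, for cycles which do not depend on the surface.

Our main result, Theorem~\ref{main}, allows the cycle to depend on all the parameters of the hypersurface but one. For every $X$ and all large $d$, the map
\[
CH^2(X_F)_\Q\longrightarrow CH^2(Y_\bK)_\Q
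\]
is injective for {\em every algebraically closed field $F$ with $\C\subset F\subsetneq\bK$}. The bound on $d$ does not depend on $F$, and we determine the kernel with integral coefficients as well. We do not prove the conjecture itself: the case $F=\bK$ remains open.

The method also applies to the weak Lefschetz conjecture for Chow groups (see \cite{Hartshorne}, \cite{KP}). When $\dim X\geq5$, that conjecture predicts that a nonzero class in $CH^2(X)_\Q$ is nonzero on every smooth ample divisor. We prove in Theorem~\ref{countable} that in each ample linear system there are {\em at most countably many} exceptions.

For the surjectivity half we prove a statement in every codimension. Any cycle on $Y_\bK$ becomes algebraically equivalent to a cycle coming from $X$ once it is cut by one further hypersurface (Theorem~\ref{sweep}). In codimension two this reduces surjectivity to a countability statement. For instance, if $CH^2$ of a very general hypersurface of degree $d$ in $\P^4$ is countable, then $CH^2=\Z$ for very general hypersurfaces of degree $d$ in every higher dimension.

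Nori's conjecture is known under hypotheses of Bloch--Beilinson type (see \cite{Shtayat}), and Patel and Ravindra \cite{PR} have proved an infinitesimal version. No conjecture is assumed here. Joshi's proof works on a general pencil, which misses the Noether-Lefschetz locus. A cycle defined over a large field $F$ may be constant only along curves in $|L^d|$ that we cannot choose. These curves can meet the Noether-Lefschetz locus and can pass through reducible or non-reduced members. We therefore make no attempt to control individual fibres. We use Nori's connectivity theorem to show that the total contribution of the special fibres comes from $X$.

For this we use absolute Hodge cohomology with supports in a divisor. Its use in describing the Abel-Jacobi kernel is due to M.~Saito \cite{Saito}, extending work of Barbieri-Viale and Srinivas \cite{BVS}; Saito also obtains a theorem of weak Lefschetz type. Our last step, a push-forward to $X$, is modelled on Joshi's. In the final section we move a hypersurface while keeping one of its sections fixed, a device found in the work of Griffiths and Harris \cite{GH}.

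Section~\ref{gen} fixes notation and lists the results we quote. Section~\ref{machine} contains the two propositions on which the injectivity statements rest. In Section~\ref{locus} we apply them to the locus of divisors on which a given cycle vanishes, and in Section~\ref{general} we prove the main theorem. Section~\ref{appl} treats surjectivity.

\section{Generalities and notations}\label{gen}

Throughout, $X$ is a smooth connected complex projective variety of dimension $n+1$ with $n\geq2$, and $M$ is an ample line bundle on $X$. We write $S=|M|$, we write $U\subset S$ for the open set of smooth members, and $\Y\subset X\times S$ is the universal divisor. For $T\to S$ put $\Y_T=\Y\times_ST$. This is a Cartier divisor in $X\times T$, flat over $T$, of class $M+h$, where $h$ is the pull back of the hyperplane class of $S$. A line bundle and its first Chern class are denoted by the same letter.

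We use the following facts about cycles (see \cite{Voisin}, Section 3.1).
\begin{description}
\item[{\rm(A)}] Chow groups with rational coefficients inject under any extension of the ground field.
\item[{\rm(B)}] Let $Z$ be a rational Chow class on the total space of a smooth projective family over a smooth complex variety $T$. The set of $t\in T(\C)$ with $Z_t=0$ is a countable union of closed subvarieties. It is all of $T(\C)$ if and only if $Z$ vanishes on the generic fibre, and then $Z$ vanishes over a dense open subset of $T$.
\end{description}

For a smooth complex variety $V$ and a closed subset $D$, let $CH^2_D(V)=CH_{\dim V-2}(D)$. Let $H^k_{\AH,D}(V,\Q(j))$ be Beilinson's absolute Hodge cohomology with supports in $D$ (see \cite{Beilinson}, \cite{Jannsen}); the subscript $D$ is dropped when $D=V$. These groups have localization sequences and purity isomorphisms. There are natural exact sequences
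\begin{equation}\label{ses}
\begin{split}
0\to{\rm Ext}^1(\Q,H^{k-1}_D(V,\Q(j)))&\to H^k_{\AH,D}(V,\Q(j))\\
&\to{\rm Hom}(\Q,H^k_D(V,\Q(j)))\to0,
\end{split}
\end{equation}
with Hom and Ext taken in graded polarizable mixed Hodge structures. There are regulator maps from motivic cohomology with supports, in particular cycle maps
\[
\cl:CH^2_D(V)_\Q\to H^4_{\AH,D}(V,\Q(2)).
\]
They are compatible with pull back, localization and purity (see also \cite{Huber}). In weight one, the theorems of Abel, Jacobi and Lefschetz give, for every smooth $V$,
\begin{equation}\label{weightone}
\cO(V)^*\otimes\Q\simeq H^1_\AH(V,\Q(1)),\qquad \Pic(V)_\Q\simeq H^2_\AH(V,\Q(1)).
\end{equation}

\begin{defn}
Let $T$ be a smooth variety with a morphism to $U$. We say that $\Conn(T)$ holds if
\[
H^k(X\times T,\Y_T;\Q)=0\quad\mbox{for all }k\leq4.
\]
\end{defn}

\begin{propose}\label{conn}
\begin{description}
\item[{\rm(\ref{conn}.1)}] If $n\geq4$, then $\Conn(T)$ holds for every $T\to U$.
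\item[{\rm(\ref{conn}.2)}] For every ample $L$ there is an integer $d_0(X,L)$ with the following property. If $M=L^d$ with $d\geq d_0(X,L)$, then $M$ is very ample and $\Conn(T)$ holds for every smooth morphism $T\to U$.
\end{description}
\end{propose}

\begin{proof}
The pair $(X\times T,\Y_T)$ is topologically locally trivial over $T$. By the Lefschetz hyperplane theorem its fibres have no cohomology in degrees $\leq n$, so the Leray spectral sequence gives the first assertion. The second is Nori's connectivity theorem \cite{Nori}, which gives the vanishing for all $k\leq2n$.
\end{proof}

The next lemma will let us pass from rational to integral coefficients.

\begin{lemma}\label{torsion}
Let $\C\subset F\subset\Omega$ be algebraically closed fields, let $Y\in U(\Omega)$, and let $z\in CH^2(X_F)$ be a torsion class. If $n\geq3$, then $z|_Y=0$ if and only if $z=0$. If $n=2$, then $z|_Y=0$ if and only if $\alb(z\cdot M)=0$.
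\end{lemma}

\begin{proof}
Bloch's map $CH^2(-)_{\rm tors}\to H^3_{\text{\'et}}(-,\Q/\Z(2))$ is functorial \cite{Bloch}, and it is injective by the theorem of Merkurjev and Suslin \cite{MS}. For $n\geq3$ the restriction from $X$ to $Y$ is injective on $H^3$, which proves the first assertion. For $n=2$, Roitman's theorem \cite{Roitman} says that the torsion zero-cycle $z|_Y$ is detected in $\Alb(Y)$. The map $\Alb(Y)\to\Alb(X_\Omega)$ is an isomorphism, and $z|_Y$ pushes forward to $z\cdot M$.
\end{proof}

\section{The extension machine}\label{machine}

Suppose that a cycle on $X\times T$ vanishes on $\Y_T$. On a compactification of $\Y_T$ it is then supported in the special fibres. We show that this error can be removed by a suitable choice of extension of the cycle. We begin with a standard description of cycles with supports (compare \cite{Jannsen}, \cite{Saito}).

\begin{lemma}\label{supports}
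Let $V$ be a smooth complex variety and $D\subset V$ a nowhere dense closed subset. Then $\cl:CH^2_D(V)_\Q\to H^4_{\AH,D}(V,\Q(2))$ is bijective.
\end{lemma}

\begin{proof}
Choose a closed $N\subset D$, of codimension at least two in $V$, such that $D'=D-N$ is a smooth divisor in $V-N$. Localization and purity give a commutative diagram with exact rows
\[
\begin{array}{ccccccc}
\scriptstyle\cO(D')^*\otimes\Q&\to&\scriptstyle CH^2_N(V)_\Q&\to&\scriptstyle CH^2_D(V)_\Q&\twoheadrightarrow&\scriptstyle\Pic(D')_\Q\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\scriptstyle H^1_\AH(D',\Q(1))&\to&\scriptstyle H^4_{\AH,N}(V,\Q(2))&\to&\scriptstyle H^4_{\AH,D}(V,\Q(2))&\to&\scriptstyle H^2_\AH(D',\Q(1)).
\end{array}
\]
The first and last vertical maps are bijective by (\ref{weightone}). We have $H^3_N(V,\Q)=0$, and $H^4_N(V,\Q(2))$ has as a basis the classes of the components of $N$ of codimension two. So the second vertical map is bijective by (\ref{ses}). A diagram chase shows that the third is bijective.
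\end{proof}

\begin{propose}\label{extend}
Let $\bT$ be a smooth connected projective variety with a morphism to $S$. Let $T\subset\bT$ be a dense open subset which maps to $U$ and satisfies $\Conn(T)$. Let $Z\in CH^2(X\times T)_\Q$ be a class whose restriction to $\Y_T$ is zero. Then:
\begin{description}
\item[{\rm(\ref{extend}.1)}] the class of $Z$ in $H^4(X\times T,\Q)$ is zero;
\item[{\rm(\ref{extend}.2)}] $Z$ has an extension $\bar Z\in CH^2(X\times\bT)_\Q$ such that $\bar Z\cdot(M+h)=0$ in $CH^3(X\times\bT)_\Q$.
\end{description}
\end{propose}

\begin{proof}
Put $V=X\times\bT$ and $E=V-(X\times T)$. The variety $\Y_T$ is smooth and connected, and by flatness it is dense in $\Y_\bT$. Choose a projective resolution $W\to\Y_\bT$ which is an isomorphism over $T$. Let $\phi:W\to V$ be the induced morphism and put $D=\phi^{-1}(E)$. Then $W-D=\Y_T$ and $\phi_*[W]=M+h$.

Omitting the coefficients $\Q(2)$, we have a commutative diagram with exact rows
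\[
\begin{array}{ccccccc}
H^3_\AH(X\times T)&\stackrel{\partial}{\to}&H^4_{\AH,E}(V)&\to&H^4_\AH(V)&\to&H^4_\AH(X\times T)\\
\downarrow{\scriptstyle\alpha}&&\downarrow&&\downarrow&&\downarrow{\scriptstyle\beta}\\
H^3_\AH(\Y_T)&\stackrel{\partial}{\to}&H^4_{\AH,D}(W)&\to&H^4_\AH(W)&\to&H^4_\AH(\Y_T).
\end{array}
\]
By $\Conn(T)$, the morphism of mixed Hodge structures $H^k(X\times T)\to H^k(\Y_T)$ is bijective for $k\leq3$ and injective for $k=4$. By (\ref{ses}), $\alpha$ is bijective and $\beta$ is injective. Hence $\cl(Z)=0$, which implies (\ref{extend}.1).

Let $Z_1$ be any extension of $Z$ to $V$. Its class comes from $H^4_{\AH,E}(V)$, and so, by Lemma~\ref{supports}, from a cycle supported on $E$. After subtracting this cycle we may assume that $\cl(Z_1)=0$ in $H^4_\AH(V)$.

The class $\phi^*Z_1$ vanishes on $W-D$, so it is the image of some $w\in CH^2_D(W)_\Q$. The image of $\cl(w)$ in $H^4_\AH(W)$ is $\phi^*\cl(Z_1)=0$. Since $\alpha$ is surjective, there is an $\eta\in H^3_\AH(X\times T)$ with
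\[
\cl(w)=\partial\alpha(\eta)=\phi^*\partial\eta.
\]
By the surjectivity in Lemma~\ref{supports} for $(V,E)$, we have $\partial\eta=\cl(v)$ with $v\in CH^2_E(V)_\Q$. By the injectivity for $(W,D)$, we have $w=\phi^*v$ in $CH^2_D(W)_\Q$.

Put $\bar Z=Z_1-v$. This class extends $Z$, and $\phi^*\bar Z=0$ in $CH^2(W)_\Q$. The projection formula gives $\bar Z\cdot(M+h)=\phi_*\phi^*\bar Z=0$.
\end{proof}

The relation (\ref{extend}.2) holds on all of $X\times\bT$, so it can be restricted to any curve in $\bT$, whether or not that curve satisfies $\Conn$. We now see what it says on a curve along which the cycle is constant.

\begin{propose}\label{curve}
Let $F\supset\C$ be algebraically closed. Let $B$ be a smooth connected projective curve over $F$ with a non-constant morphism to $S_F$, and let $z\in CH^2(X_F)_\Q$ be numerically trivial. Suppose that $Z_B\in CH^2(X_F\times B)_\Q$ agrees with $z\times B$ over a dense open subset of $B$, and that $Z_B\cdot(M+h)=0$. Then $z=0$.
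\end{propose}

\begin{proof}
By the localization sequence,
\[
Z_B=z\times B+\sum_aD_a\times b_a
\]
for finitely many $b_a\in B(F)$ and $D_a\in\Pic(X_F)_\Q$. Let $m>0$ be the degree of $h$ on $B$. Pushing the relation $Z_B\cdot(M+h)=0$ forward to $X_F$ gives $mz+M\cdot\sum_aD_a=0$. Restricting it to a fibre $X_F\times\{b\}$ gives $z\cdot M=0$. Thus there is a $D\in\Pic(X_F)_\Q$ with
\[
z=D\cdot M,\qquad D\cdot M^2=0\ \mbox{ in }CH^3(X_F)_\Q.
\]
Since $z$ is numerically trivial, the numbers $D\cdot M^n=z\cdot M^{n-1}$ and $D^2\cdot M^{n-1}=z\cdot D\cdot M^{n-2}$ are zero. By the Hodge index theorem $D$ is numerically trivial, so $D\in\Pic^0(X_F)_\Q$.

The homomorphism $\Pic^0(X_F)\to\Alb(X_F)$ which sends $D$ to $\alb(D\cdot M^n)$ is an isogeny, by the hard Lefschetz theorem for $H^1$. As $n\geq2$, the zero-cycle $D\cdot M^n$ is zero. Hence $D=0$, and so $z=0$.
\end{proof}

\section{The vanishing locus}\label{locus}

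For a class $z$ in $CH^2(X)$ or $CH^2(X)_\Q$, we call the set of smooth $Y\in|M|$ with $z|_Y=0$ the {\em vanishing locus} of $z$. In this section $M$ is an arbitrary ample line bundle.

\begin{thm}\label{countable}
Suppose that $\dim X\geq5$. The vanishing locus of a nonzero class in $CH^2(X)$, or in $CH^2(X)_\Q$, is at most countable.
\end{thm}

\begin{proof}
Let $z\in CH^2(X)_\Q$ have an uncountable vanishing locus. By (B) the locus contains an irreducible curve. Let $\bT$ be the smooth projective model of this curve. By (B) again, $z\times T$ vanishes on $\Y_T$ for some dense open subset $T\subset\bT$ which maps to $U$.

The condition $\Conn(T)$ holds by (\ref{conn}.1). By Proposition~\ref{extend}, $z$ is homologically trivial, and $z\times T$ has an extension to $X\times\bT$ which is killed by $M+h$. Proposition~\ref{curve} gives $z=0$.

It follows that an integral class with uncountable vanishing locus is torsion. It is then zero by Lemma~\ref{torsion}.
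\end{proof}

\section{A General Injectivity Theorem}\label{general}

In this section $M=L^d$ with $d\geq d_0(X,L)$, the integer of (\ref{conn}.2). Let $K$ be the function field of $S$, and let $Y_\Omega$ be the base change of the generic member to a field $\Omega\supset K$. The statement in the introduction is the case $\Omega=\bK$ of the following theorem.

\begin{thm}\label{main}
Let $\Omega\supset K$ be an algebraically closed field. Let $F$ be an algebraically closed field with $\C\subset F\subset\Omega$ which does not contain $K$. Then
\[
CH^2(X_F)_\Q\longrightarrow CH^2(Y_\Omega)_\Q
\]
is injective. If $\dim X\geq4$, the map is injective with integral coefficients. If $\dim X=3$, its kernel with integral coefficients consists of the torsion classes $z$ with $\alb(z\cdot M)=0$.
\end{thm}

\begin{proof}
By Lemma~\ref{torsion} it is enough to treat rational coefficients. Let $z\in CH^2(X_F)_\Q$ vanish on $Y_\Omega$.

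We first spread out $z$. It is defined over a subfield $F_0\subset F$ which is finitely generated over $\C$. Choose smooth projective complex varieties $R$ and $\bT$ with function fields $F_0$ and $F_0K\subset\Omega$, such that the inclusions of fields give morphisms $\bT\to R$ and $\bT\to S$. Extend $z$ to a class on $X\times R$, and let $Z$ be its pull back to $X\times\bT$. By (A), $Z$ vanishes on the generic fibre of $\Y_\bT\to\bT$. So there is a dense open subset $T\subset\bT$, smooth over $U$, such that $Z$ vanishes on $\Y_T$.

The condition $\Conn(T)$ holds by (\ref{conn}.2), so Proposition~\ref{extend} applies. By (\ref{extend}.1), $Z$ is homologically trivial on the fibres of $X\times T\to T$. Intersection numbers are preserved by specialization, so $z$ is numerically trivial. By (\ref{extend}.2), there is a class $\bar Z$ on $X\times\bT$ which agrees with $Z$ on $X\times T$ and satisfies $\bar Z\cdot(M+h)=0$.

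Now consider
\[
P=\bT\times_R\Spec F,\qquad P^\circ=T\times_R\Spec F.
\]
By generic smoothness $P$ is smooth and projective over $F$. The inclusions of $F_0K$ and $F$ in $\Omega$ define an $\Omega$-valued point of $P^\circ$. Let $P_0$ be the connected component of $P$ which contains this point.

\begin{claim}
The morphism $P_0\to S_F$ is not constant.
\end{claim}

Indeed, the image in $S(\Omega)$ of the point just defined is the point given by the inclusion $K\subset\Omega$. If the morphism were constant, this point would lie in $S(F)$. Then $F$ would contain $K$, contrary to the hypothesis.

Let $B\subset P_0$ be a general complete intersection curve, or $P_0$ itself if it is a curve. Then $B$ is smooth and connected, it meets $P^\circ$, and by the Claim its morphism to $S_F$ is not constant. Pull $\bar Z$ back along the flat morphism $X\times P\to X\times\bT$ and restrict it to $X_F\times B$. The resulting class is killed by $M+h$. It agrees with $z\times B$ over $B\cap P^\circ$, because $Z$ is pulled back from $X\times R$. Proposition~\ref{curve} gives $z=0$.
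\end{proof}

Over $\C$, the theorem says that one very general hypersurface detects all the members of a family of cycles simultaneously, provided that the family has fewer parameters than the linear system.

\begin{cor}\label{families}
Let $R$ be a smooth variety with $\dim R<\dim|L^d|$, and let $Z\in CH^2(X\times R)_\Q$. There is a countable union of proper closed subvarieties of $|L^d|$ such that, for $Y$ outside this union and for every $r\in R(\C)$, the vanishing of $Z_r|_Y$ implies that of $Z_r$.
\end{cor}

\begin{proof}
By (B), the set of $(r,Y)\in R\times U$ with $Z_r|_Y=0$ is a countable union of irreducible closed subvarieties. Remove from $U$ the closures of the images of those which do not dominate $U$.

Let $\Sigma$ be one which dominates $U$, and let $R'$ be the closure of its image in $R$. Take $\Omega=\overline{\C(\Sigma)}$ and $F=\overline{\C(R')}\subset\Omega$. The transcendence degree of $F$ over $\C$ is smaller than that of $K$, so $F$ does not contain $K$. By Theorem~\ref{main}, $Z$ vanishes over the generic point of $R'$. By (B), $Z_r=0$ for all $r\in R'(\C)$.
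\end{proof}

\begin{rmk}
Any counterexample to Nori's injectivity conjecture in codimension two must therefore have maximal variation: every field of definition of its class has transcendence degree $\dim|L^d|$ over $\C$. Proposition~\ref{extend} still applies to such a class. But the variety $P$ is then finite, and there is no curve to which Proposition~\ref{curve} can be applied.
\end{rmk}

\section{Application to cycles on very general hypersurfaces}\label{appl}

We now turn to surjectivity. In this section $M$ is very ample and $M=M'\otimes M''$, where $M'$ is very ample and the multiplication map
\begin{equation}\label{mult}
H^0(X,M')\otimes H^0(X,M'')\to H^0(X,M)
\end{equation}
is surjective. One can always take $M'=M$ and $M''=\cO_X$. On projective space one can take $M'=\cO(1)$. No lower bound on the degree is needed.

As before, $K$ is the function field of $|M|$ and $Y_K$ is the generic member. Let $g$ be a section of $M'$ whose coordinates are independent indeterminates over $\bK$, and let $H$ be its divisor. Let $\Omega$ be an algebraic closure of $\bK(g)$ and put $W=Y_\Omega\cap H$. This is a smooth variety of dimension $n-1$. Both $\bK$ and $\Omega$ are isomorphic to $\C$ as abstract fields, so results about complex varieties apply over them.

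\begin{thm}\label{sweep}
For every $i$ and every $Z\in CH^i(Y_\bK)_\Q$ there is a class $z\in CH^i(X)_\Q$ such that $Z|_W$ and $z|_W$ are algebraically equivalent.
\end{thm}

\begin{proof}
The class $Z$ is defined over a finite Galois extension $K'/K$, with group $\Gamma$. The average of its conjugates is defined over $K$, so it extends to $\Y$. Now $\Y$ is a projective bundle over $X$ whose tautological class $h$ vanishes on $Y_K$. Hence the average is the restriction of a class $z\in CH^i(X)_\Q$. It remains to prove that the classes $(\sigma Z)|_W$, for $\sigma\in\Gamma$, are algebraically equivalent to each other. This may be checked over any algebraically closed field containing $\Omega$.

Let $A$ be the affine space $H^0(X,M)$. Its function field is purely transcendental over $K$. Let $T\to A$ be the normalization of $A$ in $K'\C(A)$; this is a Galois cover with group $\Gamma$. Let $\Delta_1,\ldots,\Delta_r$ be the components of its branch divisor. The vectors $v$ with $\Delta_j+v=\Delta_j$ form a proper closed subgroup of $A$, hence a proper linear subspace $A_j$.

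Put $k=\overline{\C(g)}$ and $\Lambda=g\cdot H^0(X_k,M'')\subset A_k$. Since (\ref{mult}) is surjective and $g$ is generic, $\Lambda$ is not contained in any $(A_j)_k$. Let $\pi:A_k\to A'=A_k/\Lambda$ be the quotient map.

\begin{claim}
The generic fibre of $T_k\to A'$ is geometrically irreducible.
\end{claim}

To see this, let $T'$ be the normalization of $A'$ in the algebraic closure of $k(A')$ inside $k(T_k)$. Suppose that $T'\to A'$ has degree greater than one. Affine space is simply connected, so by purity of the branch locus this cover is ramified over some prime divisor $\Delta$. The cover $T'\times_{A'}A_k$ of $A_k$ is dominated by $T_k$ and is ramified over $\pi^{-1}(\Delta)$. Hence $\pi^{-1}(\Delta)=(\Delta_j)_k$ for some $j$. This gives $\Lambda\subset(A_j)_k$, a contradiction. The Claim follows.

The subscheme $\{f=g=0\}$ of $X$ depends only on the class of $f$ modulo $\Lambda$. So $W$ is obtained by base change from a smooth projective variety $W_0$ over $k(A')$. Restricting $Z$ gives a class on $(W_0)_{k(T_k)}$. Spread it out to a class on $W_0\times G$, where $G$ is a smooth dense open subset of the generic fibre of $T_k\to A'$. Over an algebraically closed field containing $\Omega$ and $k(A_k)$, the points of $T_k$ above the generic point of $A_k$ are points of $G$. The members of our family of cycles at these points are the classes $(\sigma Z)|_W$. Since $G$ is geometrically irreducible, they are algebraically equivalent.
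\end{proof}

Call a class on $W$ {\em ambient} if it lies in the image of $CH^2(X_\Omega)_\Q$.

\begin{lemma}\label{rigid}
If the cokernel of $CH^2(X_\Omega)_\Q\to CH^2(W)_\Q$ is countable, then every algebraically trivial class in $CH^2(W)_\Q$ is ambient.
\end{lemma}

\begin{proof}
Let $C$ be a smooth connected projective curve over $\Omega$ and let $\gamma\in CH^2(C\times W)_\Q$. Call $c,c'\in C(\Omega)$ equivalent if $\gamma_c-\gamma_{c'}$ is ambient. By hypothesis there are countably many equivalence classes.

The group $CH^2(X_\Omega)_\Q$ is exhausted by countably many families of cycles parametrised by smooth projective varieties $R_j$. Applying (B) over each $C\times R_j$ and projecting to $C$, we see that every equivalence class is a countable union of closed subsets. Since $\Omega$ is uncountable, one of these subsets is $C$. So all points of $C$ are equivalent.
\end{proof}

\begin{thm}\label{surj}
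Suppose that $\dim X\geq6$ and that the cokernel of $CH^2(X_\Omega)_\Q\to CH^2(W)_\Q$ is countable. Then $CH^2(X_\bK)_\Q\to CH^2(Y_\bK)_\Q$ is surjective.
\end{thm}

\begin{proof}
Let $Z\in CH^2(Y_\bK)_\Q$. By Theorem~\ref{sweep} and Lemma~\ref{rigid}, we have $Z|_W=z|_W$ for some $z\in CH^2(X_\Omega)_\Q$. Both $W$ and $Z|_W$ are defined over $\bK(g)$. Replacing $z$ by the average of its conjugates, we may assume that $z$ is defined over $\bK(g)$ too. This field is purely transcendental over $\bK$, so $z$ comes from $CH^2(X_\bK)_\Q$.

The class $Z-z|_{Y_\bK}$ now vanishes on the generic member of the linear system cut out by $|M'|$ on $Y_\bK$. By (A) and (B) it vanishes on every smooth member, and there are uncountably many of these. Since $\dim Y_\bK\geq5$, Theorem~\ref{countable} gives $Z=z|_{Y_\bK}$.
\end{proof}

For hypersurfaces in projective space the argument can be iterated, and it can be started from threefolds. Write $\ell$ for the hyperplane class.

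\begin{cor}
Let $d\geq3$. Suppose that $CH^2$ of a very general hypersurface of degree $d$ in $\P^4$ is countable. Then for every $n\geq4$, a very general hypersurface $Y\subset\P^{n+1}$ of degree $d$ has $CH^2(Y)=\Z\,\ell^2$.
\end{cor}

\begin{proof}
Take $X=\P^{n+1}$, $M=\cO(d)$ and $M'=\cO(1)$. In suitable coordinates, the equations of $Y_\bK$ and of $W\subset H$ have coefficients which are algebraically independent over $\Q$. As abstract schemes, $Y_\bK$ and $W$ are therefore isomorphic to very general complex hypersurfaces of degree $d$ and of dimensions $n$ and $n-1$. We first show by induction on $n$ that $CH^2(Y_\bK)_\Q=\Q\,\ell^2$.

Let $n=4$ and $Z\in CH^2(Y_\bK)_\Q$. By Theorem~\ref{sweep} and Lemma~\ref{rigid}, after subtracting a multiple of $\ell^2$ we have $Z|_W=0$. By (A) and (B), $Z$ then vanishes on every smooth hyperplane section, and hence on the generic member of a Lefschetz pencil. So the pull back of $Z$ to the total space of the pencil is a rational combination of Weil divisors on the fibres. Each fibre is a hypersurface of degree $d\geq3$ in $\P^4$ with at most one node. Its class group is generated by $\ell$, by the Lefschetz theorem in the smooth case and by \cite{Cheltsov} in the nodal case. Pushing forward to $Y_\bK$ gives $Z\in\Q\,\ell^2$.

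For $n\geq5$ the assertion follows from Theorem~\ref{surj} and the case $n-1$.

Finally, $H^3(Y,\Q/\Z)=0$ for $n\geq4$, so $CH^2(Y)$ is torsion free by \cite{MS}. Being of rank one, it injects into $H^4(Y,\Z)$. The class $\ell^2$ is not divisible there, by the Lefschetz hyperplane theorem. Hence it generates $CH^2(Y)$.
\end{proof}

\end{document}
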